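\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\avd}{\overline d}
\newcommand{\navd}{\widetilde d}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\spex}{\operatorname{spex}}

\begin{document}
\title{\bf\Large Local versus global average degree:\\ the exact maximum and a Tur\'an theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1994, Bertram, Erd\H{o}s, Hor\'ak, \v{S}ir\'a\v{n}, and Tuza showed that the largest ratio $F(n)$ of minimum local average degree to global average degree in an $n$-vertex graph is $\frac14\sqrt{2n}+O(1)$. We determine $F(n)$ exactly for all large $n$, together with all extremal graphs. The bounded term has no limit: its limit points fill $[\frac18,\frac5{24}]$.

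We then consider the same ratio in an arbitrary class closed under subgraphs. We prove an Erd\H{o}s--Stone--Simonovits theorem for it. We determine it up to an additive constant in every class with $O(n^{3/2-\varepsilon})$ edges, and thus in every proper minor-closed class. For every finite family of forbidden subgraphs, we express its order of magnitude through the spectral Tur\'an number.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Let $G$ have $n$ vertices, $m$ edges and no isolated vertex, and write $N(v)$, $N[v]$ and $d(v)$ for the neighborhood, closed neighborhood and degree of $v$. Its \emph{global average degree} and the \emph{local average degree} at $v$ are
\[
\avd(G)=\frac{2m}n,\qquad \navd(v)=\frac1{d(v)}\sum_{u\in N(v)}d(u).
\]
Ajtai, Koml\'os, and Szemer\'edi~\cite{AKS} called $v$ a \emph{groupie} if $\navd(v)\ge\avd(G)$, and used the existence of a groupie to bound Ramsey numbers. For the number of groupies, see~\cite{BEHST,Mackey}.

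It can happen that every vertex is a groupie by a wide margin. To measure the margin, put
\[
q(G)=\min_{v}\navd(v),\qquad \rho(G)=\frac{q(G)}{\avd(G)}.
\]
For a class $\cG$, let $F_\cG(n)$ be the maximum of $\rho(G)$ over the $n$-vertex graphs in $\cG$ without isolated vertices (and $0$ if there are none). For the class of all graphs we write $F(n)$.

Bertram, Erd\H{o}s, Hor\'ak, \v{S}ir\'a\v{n}, and Tuza~\cite{BEHST} proved that $F(n)=\frac14\sqrt{2n}+O(1)$, the lower bound coming from a clique with pendant vertices. Poljak, Szab\'o, and Tuza~\cite{PST} studied trees and bipartite graphs, and Tuza~\cite[Problem~17]{Tuza} asked whether the bipartite maximum is $\frac14\sqrt n+O(1)$. Hou and Zhao~\cite{HZ} recently showed that it is $\frac14\sqrt n+\frac38+o(1)$. These results lead to the following general question.

\begin{problem}
What is the exact value of $F(n)$? Which properties of a class $\cG$ determine $F_\cG(n)$?
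\end{problem}

We answer the first part for all large $n$. For $1\le k\le n$, let $\cK(n,k)$ consist of the graphs obtained from $K_k$ by attaching $n-k$ leaves, at most $\lceil n/k\rceil-1$ at each vertex. Put
\[
R_k(n)=\frac{n\,(n+k^2-3k+1)}{(2n+k^2-3k)\,(\lceil n/k\rceil+k-2)}.
\]

\begin{theorem}\label{thm:exact}
For all sufficiently large $n$, we have $F(n)=\max_{1\le k\le n}R_k(n)$, and the extremal graphs are exactly the members of $\cK(n,k)$ for the maximizing values of $k$. Moreover,
\[
F(n)=\frac14\sqrt{2n}+\frac5{24}-\frac{\lceil\sqrt{8n}\,\rceil-\sqrt{8n}}{12}+o(1).
\]
\end{theorem}

So, in contrast with the bipartite case, there is no limiting additive constant. The limit points of $F(n)-\frac14\sqrt{2n}$ form the interval $[\frac18,\frac5{24}]$.

For the second part, let $\cG$ be \emph{monotone}, meaning that it is closed under subgraphs and has members of every order. Let $\ex(k)$ and $\spex(k)$ be the largest number of edges and the largest spectral radius of a $k$-vertex graph in $\cG$, and let $\theta=\lim 2\ex(k)/k^2$. For the class of all graphs, $\theta=1$. Otherwise the Erd\H{o}s--Stone--Simonovits theorem~\cite{ES} gives $\theta=1-1/r$, where $r+1$ is the least chromatic number of a graph outside $\cG$.

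Let $B_{s,t}$ be obtained from $K_{s,t}$ by attaching $t$ leaves to each vertex of the side of size $t$. Define $s(\cG)$ as the supremum of the integers $s\ge1$ with $B_{s,t}\in\cG$ for all $t$, and as $0$ if there is no such $s$. Implicit constants may depend on $\cG$.

\begin{theorem}\label{thm:classes}
Let $\cG$ be a monotone class and let $s=s(\cG)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $s=0$, then $F_\cG(n)=O(1)$. Otherwise $F_\cG(n)\ge\frac12n^{1/3}-O(1)$.
\item If $\ex(k)=O(k^{1+\alpha})$ for some $\alpha<\frac12$, then $s$ is finite and
\[
F_\cG(n)=\tfrac12(sn)^{1/3}+O(1).
\]
\item If $\theta>0$, then
\[
F_\cG(n)=\tfrac14\sqrt{2\theta n}+o(\sqrt n).
\]
If also $\ex(k)\le\theta k^2/2+O(k^{1+\alpha})$ with $0\le\alpha<1$, the error term is $O(n^{\alpha/2})$.
\end{enumerate}
\end{theorem}

Here are some instances. The case of even cycles uses the bound $\ex(k)=O(k^{1+1/\ell})$ of Bondy and Simonovits~\cite{BS}. Part~(b) also covers forests, for which, in view of~\cite{PST}, we claim no novelty.
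\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\toprule
Class & $F_\cG(n)$ up to $O(1)$\\
\midrule
planar, or embeddable in a fixed surface & $\frac12(2n)^{1/3}$\\
no $K_p$ minor, $p\ge3$ & $\frac12((p-2)n)^{1/3}$\\
$d$-degenerate & $\frac12(dn)^{1/3}$\\
$C_{2\ell}$-free, $\ell\ge3$ & $\frac12((\ell-1)n)^{1/3}$\\
$r$-colorable, or $K_{r+1}$-free, $r\ge2$ & $\frac14\sqrt{2(1-1/r)n}$\\
\bottomrule
\end{tabular}
\end{center}

Between the ranges of (b) and (c), the problem turns out to be equivalent to the degenerate Tur\'an problem.

\begin{theorem}\label{thm:finite}
Let $\cG$ be defined by finitely many forbidden subgraphs, with $s(\cG)\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $F_\cG(n)=\Theta(\Phi(n))$, where $\Phi(n)=\max_{k\ge1}\min\{\spex(k),n/k\}$.
\item For $\frac12<\alpha\le1$, we have $F_\cG(n)=O(n^{\alpha/(1+\alpha)})$ if and only if $\ex(k)=O(k^{1+\alpha})$. If $\ex(k)=\Theta(k^{1+\alpha})$, then $F_\cG(n)=\Theta(n^{\alpha/(1+\alpha)})$.
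\item For $\theta>0$ and $0<\alpha<1$, we have $F_\cG(n)=\frac14\sqrt{2\theta n}+O(n^{\alpha/2})$ if and only if $\ex(k)\le\theta k^2/2+O(k^{1+\alpha})$.
\end{enumerate}
\end{theorem}

Write $F_H$ for $F_\cG$ when $\cG$ is the class of $H$-free graphs. We can now decide the analogue of Tuza's question for every non-bipartite $H$.

\begin{corollary}\label{cor:bounded}
Let $\chi(H)=r+1\ge3$. Then $F_H(n)=\frac14\sqrt{2(1-1/r)n}+O(1)$ if and only if deleting some $r-1$ independent sets from $H$ leaves a forest.
\end{corollary}

We also find the leading constant for $K_{2,t+1}$ and $K_{3,3}$, the classical cases with known Tur\'an asymptotics.

\begin{theorem}\label{thm:Kst}
For every fixed $t\ge1$,
\[
F_{K_{2,t+1}}(n)\sim\max\Bigl\{\frac12,\frac{t^{1/3}}3\Bigr\}n^{1/3},
\qquad
F_{K_{3,3}}(n)\sim\frac3{10}\Bigl(\frac{4n}3\Bigr)^{2/5}.
\]
\end{theorem}

The results on classes rest on a correspondence in two directions. The vertices of large degree in $G$ span a small graph with spectral radius nearly $q(G)$ or more. Conversely, attaching leaves turns a truncated Perron vector into a degree sequence. In the dense case we modify the excess-degree weights of Hou and Zhao~\cite{HZ} and use them in a Cauchy--Schwarz argument of Nikiforov~\cite{Nik}. The local condition forces the resulting weights to be spread out, so that random sampling brings in the Tur\'an number together with its error term. The closest results for the spectral radius itself are those of Li, Liu, and Zhang~\cite{LLZ} in the dense range, Xu, Gao, and Chang~\cite{XGC} in the intermediate range, and Byrne, Desai, and Tait~\cite{BDT} in the sparse range. Theorem~\ref{thm:exact} needs a further counting argument that is sensitive to divisibility.

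Section~\ref{sec:upper} contains the upper bounds for classes, and Section~\ref{sec:lower} contains all the constructions. Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}.

\section{The upper bounds via a spectral approach}\label{sec:upper}

Throughout this section, $G$ has $n$ vertices, $m$ edges, maximum degree $\Delta$ and no isolated vertex. We write $q=q(G)$ and $\rho=nq/(2m)$. Note that $\rho\le q$, and that every vertex has a neighbor of degree at least $q$. The order, size and spectral radius of a graph $C$ are denoted by $|C|$, $e(C)$ and $\lambda(C)$, and $a_+=\max\{a,0\}$. For $0<\varepsilon<1$, the \emph{$\varepsilon$-core} of $G$ is the subgraph induced by the vertices of degree at least $\varepsilon q$.

\begin{proposition}\label{prop:basic}
For every vertex $v$,
\begin{equation}\label{eq:identity}
q\,d(v)\le\sum_{u\in N(v)}d(u)=2m-n+1-\sum_{u\notin N[v]}(d(u)-1).
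\end{equation}
Moreover,
\begin{equation}\label{eq:Delta}
q\Delta\le2m-n+1,\qquad 3m\ge q\Delta+2n-\frac nq-1.
\end{equation}
If $C$ is the $\varepsilon$-core, then $\sum_{u\in N(v)\cap V(C)}d(u)\ge(1-\varepsilon)q\,d(v)$ for every $v$, and
\begin{equation}\label{eq:core}
\lambda(C)\ge(1-\varepsilon)q,\qquad |C|\le\frac n{\varepsilon\rho},\qquad m\ge e(C)+n-|C|.
\end{equation}
\end{proposition}

\begin{proof}
The identity in \eqref{eq:identity} follows from $\sum_u(d(u)-1)=2m-n$, and it gives the first bound in \eqref{eq:Delta}. Every component has more than $q$ vertices, so $m\ge n-n/q$. Adding these two bounds gives the second one in \eqref{eq:Delta}.

The neighbors of $v$ outside $C$ have total degree at most $\varepsilon q\,d(v)$. This proves the next assertion, and the Rayleigh quotient of $(d(v))_{v\in V(C)}$ then bounds $\lambda(C)$. Finally, $|C|\le2m/(\varepsilon q)$, and every vertex outside $C$ has a neighbor in $C$.
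\end{proof}

We start with dense classes. The next proposition follows the computation of a Frobenius norm in~\cite{HZ}, with $d(v)-2$ in place of $d(v)-1$. This shift makes a comparison of singular values unnecessary.

\begin{proposition}\label{prop:weights}
If $q>2$, there is a probability vector $w$ on $V(G)$ such that
\[
\max_vw_v\le\frac n{\rho q(q-2)},\qquad
(q-2)^2\le4\Bigl(m-n+\frac nq\Bigr)\sum_{uv\in E(G)}w_uw_v.
\]
In particular, $m\ge n-n/q+(q-2)^2/2$.
\end{proposition}

\begin{proof}
Put $x_v=(d(v)-2)_+$, $W=\sum_vx_vd(v)$ and $w_v=x_vd(v)/W$. For every $v$ we have $\sum_{u\in N(v)}x_u\ge(q-2)d(v)$. Summing over $v$, first with weights $1$ and then with weights $x_v$, gives
\[
W\ge2m(q-2),\qquad 2\sum_{uv\in E(G)}x_ux_v\ge(q-2)W.
\]
Since $w_v\le\Delta^2/W$ and $\Delta\le2m/q$, the first inequality gives the bound on $w_v$. By the second and Cauchy--Schwarz,
\[
\frac{(q-2)^2}4\le\sum_{uv\in E(G)}\frac{x_ux_v}{d(u)d(v)}\cdot\sum_{uv\in E(G)}w_uw_v.
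\]
Consider an edge $uv$ with $d(u)\le d(v)$, and put $g_{uv}=1-1/d(u)-1/d(v)$. If $d(u)\ge2$, its term in the first sum is at most $1-2/d(u)\le g_{uv}$. If $d(u)=1$, then $d(v)\ge q$ and its term is $0\le g_{uv}+1/q$. There are at most $n$ edges of the second kind, and $\sum g_{uv}=m-n$. Hence the first sum is at most $m-n+n/q$. The last assertion holds because $\sum_{uv\in E(G)}w_uw_v\le\frac12$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:classes}(c)]
Suppose first that $\ex(j)\le\theta j^2/2+Aj^{1+\alpha}$ for all $j$. Let $G\in\cG$. We may assume that $\rho\ge\frac18\sqrt{2\theta n}$. Then $q=\Omega(\sqrt n)$, and the vector in Proposition~\ref{prop:weights} satisfies $\kappa:=1/\max_vw_v=\Omega(\sqrt n)$.

Form a set $S$ by choosing each $v$ independently with probability $\kappa w_v$. Then $\mathbb E|S|^2\le\kappa^2+\kappa$. As $G[S]\in\cG$, Jensen's inequality gives
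\[
\kappa^2\sum_{uv\in E(G)}w_uw_v=\mathbb E\,e(G[S])\le\frac\theta2(\kappa^2+\kappa)+A(\kappa^2+\kappa)^{(1+\alpha)/2}.
\]
Thus $2\sum w_uw_v\le\theta'$ for some $\theta'=\theta+O(n^{(\alpha-1)/2})$. By Proposition~\ref{prop:weights},
\[
m\ge n\Bigl(1-\frac1q\Bigr)+\frac{(q-2)^2}{2\theta'}\ge2(q-2)\sqrt{\frac{n(1-1/q)}{2\theta'}}.
\]
Therefore $\rho\le\frac14\sqrt{2\theta'n}\,(1+O(1/q))=\frac14\sqrt{2\theta n}+O(n^{\alpha/2})$.

In general, for each $\varepsilon>0$ there is an $A$ with $\ex(j)\le(\theta+\varepsilon)j^2/2+Aj$ for all $j$. The same argument applies with $\theta+\varepsilon$ in place of $\theta$, and we let $\varepsilon\to0$.
\end{proof}

For sparser classes we use a standard dyadic estimate. Its second assertion is due to Xu, Gao, and Chang~\cite{XGC}.

\begin{proposition}\label{prop:dyadic}
Suppose that $\ex(j)\le Aj^{1+\alpha}$ for all $j$. Let $C\in\cG$ have $k$ vertices, let $x$ be a non-negative vector on $V(C)$, and let $U$ consist of the $\min\{k,2^I-1\}$ vertices with the largest entries, where $I\ge0$. If $0\le\alpha<\frac12$, then
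\[
\sum_{uv\in E(C-U)}x_ux_v=O\bigl(2^{-(1/2-\alpha)I}\sqrt k\,\|x\|_2^2\bigr),
\]
and in particular $\lambda(C)=O(\sqrt k)$. If $\frac12<\alpha\le1$, then $\lambda(C)=O(k^\alpha)$. The constants depend only on $A$ and $\alpha$.
\end{proposition}

\begin{proof}
Assume $\|x\|_2=1$ and $x_1\ge\dots\ge x_k$. The entries on $V_i=\{v:2^i\le v<2^{i+1}\}$ are at most $2^{-i/2}$. For $i\le j$, split $V_j$ into at most $2^{j-i}$ sets of size at most $2^i$. This shows that at most $2^{j-i}A2^{(i+1)(1+\alpha)}\le4A2^{j+\alpha i}$ edges join $V_i$ to $V_j$. Hence the sum in question is at most
\[
4A\sum_{I\le i\le j\le\log_2k}2^{j/2}\,2^{(\alpha-1/2)i}.
\]
Summing the geometric series proves the assertions, with $I=0$ for the bounds on $\lambda(C)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:classes}(a) and (b)]
In (b) we may take $\alpha\ge0$, and $s$ is finite because $K_{j,j}\notin\cG$ for large $j$. In both parts, fix $t$ with $B_{s+1,t}\notin\cG$, put $t'=|B_{s+1,t}|$, and let $G\in\cG$. A greedy choice of leaves shows that
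\begin{equation}\label{eq:few}
\text{any $s+1$ vertices have fewer than $t$ common neighbors of degree at least $t'$.}
\end{equation}
If $s=0$, apply this to a vertex of degree $\Delta$. We get $q\Delta\le t\Delta+t'\Delta$, so $\rho\le q\le t+t'$.

Now let $s\ge1$ in (b). We may assume that $n$ is large and $\rho\ge\frac13n^{1/3}$. Let $C$ be the $\varepsilon$-core for $\varepsilon=1/(2s)$. By \eqref{eq:core} and Proposition~\ref{prop:dyadic}, $|C|=O(n^{2/3})$ and $\rho\le q\le2\lambda(C)=O(n^{1/3})$. Consequently,
\[
q=\Theta(n^{1/3}),\qquad m=O(n),\qquad \Delta=O(q^2),\qquad |C|=O(q^2).
\]

\begin{claim}\label{clm:hub}
We have $s\Delta\ge q^2-O(q)$.
\end{claim}

\begin{proof}
Assume that $s\Delta<q^2$. We apply Proposition~\ref{prop:dyadic} twice to the vector $(d(v))_{v\in V(C)}$, whose squared norm we denote by $S$. For a sufficiently large constant $I$,
\[
\frac{qS}2\le2\sum_{uv\in E(C)}d(u)d(v)\le\frac{qS}4+4|U|\Delta m.
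\]
Hence $S=O(qn)$. With a larger constant $I$, we therefore obtain a set $U$ of bounded size such that
\begin{equation}\label{eq:nonhub}
2\sum_{uv\in E(C-U)}d(u)d(v)\le\frac{\varepsilon q^2n}4.
\end{equation}

Let $K=\{v:d(v)\ge q\}$. Every vertex has a neighbor in $K$, so $\sum_{v\in K}d(v)\ge n$. Let $K_1$, $K_2$ and $K_3$ consist of the vertices of $K\setminus U$ with fewer than $s$, exactly $s$, and more than $s$ neighbors in $U$. For $v\in K_1$, the neighbors of $v$ in $C-U$ have total degree at least
\[
(1-\varepsilon)q^2-(s-1)\Delta\ge\varepsilon q^2.
\]
So \eqref{eq:nonhub} gives $\sum_{v\in K_1}d(v)\le n/4$. By \eqref{eq:few}, the set $U\cup K_3$ has bounded size, and hence total degree $o(n)$. It follows that $\sum_{v\in K_2}d(v)\ge n/2$.

By \eqref{eq:few} again, a vertex outside $U$ has at most $t\binom{|U|}s=O(1)$ neighbors in $K_2$. Since $d(v)\ge q$ on $K_2$, we obtain
\[
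\frac n{2q}(q^2-s\Delta)\le\sum_{v\in K_2}\bigl(q\,d(v)-s\Delta\bigr)\le\sum_{v\in K_2}\ \sum_{u\in N(v)\setminus U}d(u)=O(n).\qedhere
\]
\end{proof}

By \eqref{eq:Delta}, Claim~\ref{clm:hub} and the AM--GM inequality,
\[
3m\ge\frac{q^3}s+2n-O(q^2)\ge3q\Bigl(\frac{n^2}s\Bigr)^{1/3}\bigl(1-O(1/q)\bigr).
\]
Thus $\rho=nq/(2m)\le\frac12(sn)^{1/3}+O(1)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:Kst}]
Fix $\varepsilon\in(0,1)$. Let $C$ be the $\varepsilon$-core, and write $k=|C|$ and $\lambda=\lambda(C)$.

Suppose first that $G$ is $K_{2,t+1}$-free. We may assume that $\rho\ge\frac12n^{1/3}$, so $k=o(n)$ and $m=nq/(2\rho)=O(q^3)$. For a vertex $v$ of degree $\Delta$,
\[
q^2\Delta\le\sum_{u\in N(v)}\sum_{w\in N(u)}d(w)\le\Delta^2+2tm.
\]
If $\Delta\ge q^{3/2}$, this forces $\Delta\ge(1-o(1))q^2$. Then \eqref{eq:Delta} gives $3m\ge(1-o(1))(q^3+2n)$, and $\rho\le(\frac12+o(1))n^{1/3}$ by AM--GM.

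If $\Delta<q^{3/2}$, take a non-negative $\lambda$-eigenvector $x$ of $C$ with largest entry $1$. Counting walks of length two from a vertex with entry $1$ gives $\lambda^2\le\Delta+t\|x\|_1$. Also $\lambda\|x\|_1=\sum_vd_C(v)x_v\le2e(C)$. Hence $2e(C)\ge(1-o(1))\lambda^3/t$, and \eqref{eq:core} yields
\[
2m\ge\bigl((1-\varepsilon)^3-o(1)\bigr)\bigl(2n+q^3/t\bigr).
\]
Applying AM--GM and letting $\varepsilon\to0$, we get $\rho\le(\frac13+o(1))(tn)^{1/3}$.

Now suppose that $G$ is $K_{3,3}$-free. We may assume that $\rho\ge\frac14n^{2/5}$, so $k=O(n^{3/5})=o(\lambda^2)$. Let $c_{vw}$ be the number of common neighbors of $v$ and $w$ in $C$. As in F\"uredi's bound for the Zarankiewicz problem~\cite{FurZ}, we use that three neighbors of $v$ have at most one further common neighbor. This gives $\sum_{w\ne v}(c_{vw}-2)_+^3\le d_C(v)^3$. Take a non-negative $\lambda$-eigenvector $x$ with $\|x\|_2=1$, and put $L=\|x\|_1$. By Cauchy--Schwarz, $L^2\le k$ and $\|x\|_{3/2}\le L^{1/3}$. H\"older's inequality now gives
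\[
\lambda^2x_v=d_C(v)x_v+\sum_{w\ne v}c_{vw}x_w\le kx_v+2L+d_C(v)L^{1/3}.
\]
Summing with weights $x_v$ and with weights $1$, we find
\[
\lambda^2\le3k+\lambda L^{4/3},\qquad\lambda^2L\le3kL+2e(C)L^{1/3}.
\]
Therefore $2e(C)\ge(1-o(1))\lambda^2L^{2/3}\ge(1-o(1))\lambda^{5/2}$. Using \eqref{eq:core} and letting $\varepsilon\to0$, we get $\rho\le(1+o(1))nq/(2n+q^{5/2})$. This fraction is largest when $q^{5/2}=4n/3$, where it equals $\frac3{10}(4n/3)^{2/5}$.
\end{proof}

\section{The lower-bound constructions}\label{sec:lower}

As in~\cite{BEHST,HZ,Tuza}, each construction attaches leaves to a smaller graph. We begin with an even distribution of the leaves.

\begin{proposition}\label{prop:even}
Let $C$ have at most $n$ vertices and minimum degree $\delta\ge1$. If $G$ is obtained by attaching $n-|C|$ leaves as evenly as possible, then
\[
\rho(G)\ge\frac{n(\delta-1)}{2(n+e(C))}.
\]
\end{proposition}

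\begin{proof}
Suppose that each vertex of $C$ receives $h$ or $h+1$ leaves. A new leaf has local average degree at least $\delta$. A vertex of $C$ with $c\ge\delta$ neighbors in $C$ has local average degree at least
\[
\frac{c(\delta+h)}{c+h+1}\ge\frac{\delta(\delta+h)}{\delta+h+1}\ge\delta-1.
\]
Finally, $e(G)\le n+e(C)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:classes} and~\ref{thm:Kst}]
Fix $s\ge1$ with $B_{s,t}\in\cG$ for all $t$. Put $a=(sn)^{1/3}$ and $b=\lceil a^2/s\rceil$. Attach $n-s-b$ leaves as evenly as possible to the $b$-side of $K_{s,b}$. The resulting graph lies in $\cG$ and has $n+O(a^2)$ edges. The vertices of the $b$-side have degree $a+O(1)$, so their local average degree is at least $sb/(a+O(1))\ge a-O(1)$. Every other vertex has local average degree $a+O(1)$. Hence $\rho\ge a/2-O(1)$, which completes parts (a) and (b) of Theorem~\ref{thm:classes}.

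For (c), choose $k=\sqrt{2n/\theta}+O(1)$. If $\theta=1$, let $C=K_k$. If $\theta=1-1/r$, take $k$ divisible by $r$ and let $C$ be the balanced complete $r$-partite graph. Attaching leaves keeps $C$ $r$-colorable, and hence in $\cG$. In both cases $\delta=\sqrt{2\theta n}+O(1)$ and $e(C)=n+O(\sqrt n)$. Proposition~\ref{prop:even} gives $F_\cG(n)\ge\frac14\sqrt{2\theta n}-O(1)$.

For Theorem~\ref{thm:Kst}, note that attaching leaves creates neither $K_{2,t+1}$ nor $K_{3,3}$. The tree above with $s=1$ gives the constant $\frac12$. For every prime $p\equiv1\pmod t$, F\"uredi~\cite{Fur} constructed a $K_{2,t+1}$-free graph on $(p^2-1)/t$ vertices with all degrees in $\{p-1,p\}$. By the prime number theorem for progressions we can choose $p\sim(tn)^{1/3}$. Then $e(C)\sim n/2$, and Proposition~\ref{prop:even} gives $\rho\ge(\frac13-o(1))p$. For every odd prime $p$, Brown~\cite{Brown} constructed a $K_{3,3}$-free $(p^2-p)$-regular graph on $p^3$ vertices. With $p^5\sim4n/3$ we get $e(C)\sim2n/3$ and $\rho\ge(\frac3{10}-o(1))p^2$.
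\end{proof}

A graph of maximum spectral radius may be far from regular. In that case we distribute the leaves according to an eigenvector.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(a) By \eqref{eq:core}, the order $k$ of the $\frac12$-core of $G\in\cG$ satisfies $\spex(k)\ge\rho/2$ and $n/k\ge\rho/2$. Hence $F_\cG(n)\le2\Phi(n)$.

For the lower bound, let $n$ be large, write $\Phi=\Phi(n)$, and let $h\ge1$ bound the orders of the forbidden graphs. By Theorem~\ref{thm:classes}(a) we may assume that $\Phi>15hn^{1/3}$. Let $k$ attain the maximum defining $\Phi$. Deleting an edge lowers the spectral radius by at most $1$, so some $k$-vertex graph in $\cG$ has spectral radius $\lambda\in[\Phi/6-1,\Phi/6]$. Since $k\le n/\Phi<\Phi^2/(15h)^3$, we have
\[
n\ge6k\lambda,\qquad\lambda>8h\sqrt k.
\]

Let $x$ be a non-negative unit $\lambda$-eigenvector of this graph. Keeping $x$ fixed, repeatedly delete a vertex $v$ that satisfies one of the following in the current graph:
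\[
x_v<\frac1{4\sqrt k},\qquad\sum_{u\in N(v)}x_u<\frac{\lambda x_v}4,\qquad d(v)<h.
\]
The quantity $2\sum_{uv\in E}x_ux_v$ starts at $\lambda$. In the three cases it drops by at most $\lambda/(8k)$, $\lambda x_v^2/2$ and $2hx_v$, respectively. The total drop is at most $\lambda/8+\lambda/2+2h\sqrt k<\lambda$. So the process ends with a non-empty graph $C$.

Define $T$ by $T\sum_{v\in V(C)}x_v=n-|C|+2e(C)$. Then $T\ge(n-k)/\sqrt k\ge5\lambda\sqrt k$. For $v\in V(C)$, it follows that
\[
Tx_v\ge\lambda,\qquad d_C(v)\le4\sqrt k\sum_{u\in N_C(v)}x_u\le4\sqrt k\,\lambda x_v\le Tx_v.
\]
Round each $Tx_v$ up or down to an integer $D_v$, preserving the sum, and attach $D_v-d_C(v)\ge0$ leaves to $v$. The resulting graph $G$ has $n$ vertices and at most $n+k\lambda/2\le2n$ edges. Since $Tx_v/2\le D_v\le2Tx_v$, the local average degree is at least $\lambda/16$ on $C$ and at least $\lambda/2$ at the leaves. Hence $\rho(G)\ge\lambda/64=\Omega(\Phi)$.

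It remains to see that $G\in\cG$. The graph $C$ has minimum degree at least $h$. So in a copy of a forbidden graph, the new leaves could be replaced one at a time by unused neighbors in $C$ of the vertices to which they are attached. This would give a copy in $C$, a contradiction.

(b) If $\ex(k)=O(k^{1+\alpha})$, then $\spex(k)=O(k^\alpha)$ by Proposition~\ref{prop:dyadic}, and so $\Phi(n)=O(n^{\alpha/(1+\alpha)})$. Conversely, $\spex(k)\ge2\ex(k)/k$ gives $\Phi(n)\ge n/k$ for $n=2\ex(k)$. Thus $\Phi(n)=O(n^{\alpha/(1+\alpha)})$ implies $\ex(k)=O(k^{1+\alpha})$. If $\ex(k)=\Theta(k^{1+\alpha})$, the choice $k=\lceil n^{1/(1+\alpha)}\rceil$ gives the matching lower bound on $\Phi(n)$. Now apply (a).

(c) One direction is Theorem~\ref{thm:classes}(c). For the other, suppose that the bound on $\ex$ fails. Given a large $A$, put $g(j)=\theta j^2/2+Aj^{1+\alpha}$, and let $k$ be least with $\ex(k)>g(k)$. Note that $k\to\infty$ as $A\to\infty$. A $k$-vertex graph $C\in\cG$ with $n:=\ex(k)$ edges has minimum degree
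\[
\delta\ge\ex(k)-\ex(k-1)\ge\theta(k-1)+A(1+\alpha)(k-1)^\alpha.
\]
Also $k\le n\le g(k)+k$, so $\sqrt{2\theta n}\le\theta k+Ak^\alpha+1$. As in (a), attaching leaves to $C$ keeps it in $\cG$. By Proposition~\ref{prop:even} and $n\le k^2$,
\[
4F_\cG(n)-\sqrt{2\theta n}\ge A\bigl((1+\alpha)(k-1)^\alpha-k^\alpha\bigr)-3\ge\frac{\alpha A}2\,n^{\alpha/2}-3.
\]
Since $A$ is arbitrarily large, the error term is not $O(n^{\alpha/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
If deleting $r-1$ independent sets from $H$ leaves a forest, then $\ex(k)\le(1-1/r)k^2/2+O(k)$ by the decomposition theorem of Simonovits~\cite{Sim}. Theorem~\ref{thm:classes}(c) then applies with $\alpha=0$.

Otherwise, take the balanced complete $r$-partite graph on $k$ vertices. Into one part insert a graph of girth greater than $|H|$ with $\Omega(k^{1+c})$ edges, which exists for some $c=c(H)\in(0,1)$ by the standard deletion argument. The result is $H$-free, since a copy of $H$ would meet that part in a forest. Now apply Theorem~\ref{thm:finite}(c) with $\alpha=c/2$.
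\end{proof}

Finally, we evaluate the graphs in Theorem~\ref{thm:exact}. From now on, put
\[
N=\sqrt{2n},\qquad\gamma=\lceil2N\rceil-2N,\qquad m_k=n-k+\binom k2,\qquad\Delta_k=\Bigl\lceil\frac nk\Bigr\rceil+k-2.
\]
Thus $R_k:=R_k(n)=n(2m_k-n+1)/(2m_k\Delta_k)$.

\begin{proposition}\label{prop:clique}
Every graph in $\cK(n,k)$ has $\rho=R_k$. If $k\sim N$, then, with $f_k=\lceil n/k\rceil-n/k$ and $z_k=(k-N)^2/k$,
\begin{equation}\label{eq:Rk}
R_k=\frac N4+\frac5{24}-\frac{f_k}6-\Bigl(\frac18+o(1)\Bigr)z_k+o(1)\le\frac N4+\frac5{24}-\frac\gamma{12}+o(1).
\end{equation}
For a suitable $k=N+O(1)$, equality holds up to $o(1)$.
\end{proposition}

\begin{proof}
A graph in $\cK(n,k)$ has $m_k$ edges and maximum degree $\Delta_k$. By \eqref{eq:identity}, the least local average degree on the clique is
\[
q_k:=\frac{2m_k-n+1}{\Delta_k}=k-\frac{k(1+f_k)-1}{\Delta_k}\le k.
\]
A leaf attached to the clique has local average degree at least $k$. So $q=q_k$ and $\rho=R_k$.

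Let $k\sim N$. Then $q_k=k-\frac23(1+f_k)+o(1)$ and $n/(2m_k)=\frac14+o(1)$. Since $2m_k=N^2+k^2-3k$,
\[
\frac{nk}{2m_k}=\frac{nk}{N^2+k^2}+\frac38+o(1)=\frac N4-\frac{Nk\,z_k}{4(N^2+k^2)}+\frac38+o(1).
\]
This gives the expansion in \eqref{eq:Rk}. The number $2\lceil n/k\rceil+k=2N+z_k+2f_k$ is an integer, so $z_k+2f_k\ge\gamma$. The inequality in \eqref{eq:Rk} follows.

Put $T=\lceil2N\rceil$, and choose $k\equiv T\pmod2$ with $|k-T/2|\le1$. The integer $p=(T-k)/2$ satisfies
\[
kp=\frac{T^2}8-\frac{(k-T/2)^2}2\ge n-\frac12.
\]
Hence $\lceil n/k\rceil\le p$, which forces $z_k+2f_k=\gamma$. As $z_k=o(1)$, this choice attains the bound.
\end{proof}

\section{The exact value}\label{sec:exact}

In this section, we show that an extremal graph is a clique with leaves. We first locate an approximate clique, and then show that each missing edge and each additional edge lowers the ratio.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
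Let $G$ be an $n$-vertex graph with $\rho=F(n)$. We keep the notation of Section~\ref{sec:upper}, and all asymptotics are as $n\to\infty$. By Proposition~\ref{prop:clique},
\begin{equation}\label{eq:benchmark}
\rho\ge\max_kR_k\ge\frac N4+\frac18-o(1).
\end{equation}
In particular, $q\to\infty$ and $m\le Nq$. Proposition~\ref{prop:weights} gives $m\ge(1-o(1))(N^2+q^2)/2$. Together with \eqref{eq:Delta}, these bounds imply
\begin{equation}\label{eq:rough}
q\sim N,\qquad m\sim N^2,\qquad\Delta\le\bigl(\tfrac32+o(1)\bigr)N.
\end{equation}

Put $y_v=d(v)-1$ and $K_0=\{v:d(v)\ge q\}$. We attach the following parameters to any set $K\supseteq K_0$. Let $k=|K|$ and $W=V(G)\setminus K$. Write $n=kh+r$ with $1\le r\le k$, so that $\Delta_k=h+k-1$ and $f_k=1-r/k$. Let $\mu$ be the number of non-adjacent pairs in $K$. Each $w\in W$ has $y_w<q$ and has $c_w\ge1$ neighbors in $K$. Define
\[
X=\sum_{w\in W}(c_w-1),\qquad Z=\sum_{w\in W}y_w,\qquad b_v=\sum_{u\in K\setminus N[v]}(q-y_u)_+,\qquad\beta=\sum_{v\in K}b_v.
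\]
Counting degrees gives
\begin{equation}\label{eq:edges}
0\le X\le Z,\qquad2m=2m_k+X+Z-2\mu.
\end{equation}
Finally, put
\[
\zeta=q\Delta_k-(2m-n+1-Z),\qquad\tau=\frac{2m_k-n+1}{2m_k}.
\]
Since $R_k=n\tau/\Delta_k$, equation \eqref{eq:edges} yields the exact comparison
\begin{equation}\label{eq:compare}
\rho-R_k=\frac{nQ}{2m\Delta_k},\qquad Q:=q\Delta_k-2m\tau=\zeta+(1-\tau)(X-2\mu)-\tau Z.
\end{equation}
It therefore suffices to control $\zeta$.

\begin{claim}\label{clm:zeta}
For every $K\supseteq K_0$,
\begin{align}
k\zeta&\le kq+Z+\beta-\sum_{w\in W}(c_w-1)(q-y_w),\label{eq:z1}\\
\zeta&\le Z+\max_{v\in K}b_v,\label{eq:z2}\\
r\zeta&\le Z+\beta.\label{eq:z3}
\end{align}
\end{claim}

\begin{proof}
For $v\in K$, substitute $d(v)=k-1-|K\setminus N[v]|+|N(v)\cap W|$ into \eqref{eq:identity}. After rearranging, we obtain
\begin{equation}\label{eq:vertex}
\sum_{w\in N(v)\cap W}(q-y_w)\le(2m-n+1-Z)-q(k-1)+b_v=qh-\zeta+b_v.
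\end{equation}
Sum over $v\in K$. The left side becomes $\sum_{w\in W}c_w(q-y_w)$. As $\sum_{w\in W}(q-y_w)\ge qk(h-1)-Z$, we get \eqref{eq:z1}.

Next, partition $W$ into sets $W_v\subseteq N(v)$, $v\in K$. Put $Z_v=\sum_{w\in W_v}y_w$ and $j_v=|W_v|-h+1$. Then $\sum_vZ_v=Z$ and $\sum_vj_v=r$. All terms on the left of \eqref{eq:vertex} are positive, so
\begin{equation}\label{eq:assigned}
Z_v+b_v\ge\zeta+q(j_v-1).
\end{equation}
Some $v$ has $j_v\ge1$, which gives \eqref{eq:z2}.

Inequality \eqref{eq:z3} is trivial if $\zeta\le0$. If $0<\zeta\le q$, then $Z_v+b_v\ge\zeta j_v$ for every $v$. Indeed, this follows from \eqref{eq:assigned} when $j_v\ge1$, and is clear when $j_v\le0$. Summing gives \eqref{eq:z3}. If $\zeta>q$, summing \eqref{eq:assigned} gives $Z+\beta\ge k(\zeta-q)+qr\ge r\zeta$.
\end{proof}

\begin{claim}\label{clm:stability}
For $K=K_0$, we have $k\sim N$, $\beta\le2\mu$ and $\max_{v\in K}b_v=o(N)$.
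\end{claim}

\begin{proof}
Every $u\in K_0$ has $q-y_u\le1$, so $\beta\le2\mu\le k^2$. Since $n/\Delta\le k\le2m/q$, the ratio $x=k/N$ is bounded above and away from zero. By \eqref{eq:z1}, $\zeta\le O(N)$. Divide the definition of $\zeta$ and the inequality $2m\le2m_k+2Z$ by $N^2$. By \eqref{eq:rough}, we obtain
\[
\frac1{2x}+x+\frac Z{N^2}\le\frac32+o(1),\qquad\frac Z{N^2}\ge\frac{1-x^2}2-o(1).
\]
The first inequality gives $x\le1+o(1)$. Together they give
\[
\frac{(1-x)(1-x+x^2)}{2x}=\frac1{2x}+x+\frac{1-x^2}2-\frac32\le o(1).
\]
Hence $x\to1$ and $Z=o(N^2)$.

The total degree of $K_0$ is thus $2m-(n-k)-Z=(\frac32+o(1))Nk$. By the bound on $\Delta$ in \eqref{eq:rough}, only $o(N)$ vertices of $K_0$ have degree less than $q+1$. Only these contribute to $b_v$, and each contributes at most $1$.
\end{proof}

Inequality \eqref{eq:z3} is weak when the remainder $r$ is small. In that case we move one more vertex into $K$.

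\begin{claim}\label{clm:choice}
There is a set $K\supseteq K_0$ with $k\sim N$ and $\zeta\le(Z+2\mu)/5$.
\end{claim}

\begin{proof}
Start with $K=K_0$. If $r\ge5$, we are done by \eqref{eq:z3} and Claim~\ref{clm:stability}. So assume that $r\le4$.

Suppose that some $w\in W$ has $q-y_w\le q/20$. Let $K'=K_0\cup\{w\}$, and mark its parameters by primes. We have $h\sim N/2$ and $n=(k+1)(h-1)+(r+k+1-h)$, so $r'=r+k+1-h\sim N/2$. Every $u\in K'$ has $q-y_u\le q/20$, so $\beta'\le2\mu'q/20$. For large $n$, \eqref{eq:z3} gives
\[
\zeta'\le\frac{Z'}{r'}+\Bigl(\frac1{10}+o(1)\Bigr)2\mu'\le\frac{Z'+2\mu'}5,
\]
and $K'$ is the required set.

It remains to exclude the case in which $q-y_w>q/20$ for all $w\in W$. Here \eqref{eq:z1}, \eqref{eq:z2} and Claim~\ref{clm:stability} give
\[
\zeta\le N-\frac X{20}+o(N+Z),\qquad\zeta\le Z+o(N).
\]
Average these with weights $0.48$ and $0.52$. Since $\tau=\frac34+o(1)$ and $X\le Z$,
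\[
Q\le0.48N+0.226X-0.23Z+o(N+Z)\le(0.48+o(1))N.
\]
Also $n/(2m\Delta_k)\sim1/(6N)$ and $f_k=1-o(1)$. By \eqref{eq:compare} and \eqref{eq:Rk},
\[
\rho\le R_k+0.08+o(1)\le\frac N4+\frac1{24}+0.08+o(1).
\]
As $\frac1{24}+0.08<\frac18$, this contradicts \eqref{eq:benchmark}.
\end{proof}

Take $K$ from Claim~\ref{clm:choice}. Then $\tau=\frac34+o(1)$, and $Q\ge0$ by \eqref{eq:benchmark}. Using $X\le Z$ in \eqref{eq:compare}, we get
\[
0\le Q\le\Bigl(\frac65-2\tau\Bigr)Z+\Bigl(\tau-\frac45\Bigr)2\mu.
\]
Both coefficients are negative for large $n$, so $Z=\mu=Q=0$. Thus $G$ is a $k$-clique with $n-k$ leaves, and $\rho=R_k$. By \eqref{eq:Delta}, $q\Delta\le2m_k-n+1=q\Delta_k$, so $G\in\cK(n,k)$.

Conversely, by Proposition~\ref{prop:clique}, every member of $\cK(n,k)$ is extremal when $k$ maximizes $R_k$. Since the value of $k$ found above satisfies $k\sim N$, the same proposition gives the expansion of $F(n)$.
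\end{proof}

\section{Concluding remarks}

We have not computed the order from which Theorem~\ref{thm:exact} holds. Some restriction is necessary for the full statement. For $n=7$ we have $\max_kR_k=\frac76$, and the tree obtained by subdividing each edge of $K_{1,3}$ has the same ratio. We do not know whether the formula $F(n)=\max_kR_k(n)$ is valid for every $n\ge2$.

For bipartite $H$ outside Theorems~\ref{thm:classes}(b) and~\ref{thm:Kst}, we obtain only the order of $F_H(n)$, expressed through the spectral Tur\'an number. Theorem~\ref{thm:finite}(b) shows that an explicit answer for every $H$ would also determine all Tur\'an exponents above $\frac32$. At the boundary, Theorem~\ref{thm:finite}(a) gives $F_H(n)=O(n^{1/3})$ whenever $\spex(k)=O(\sqrt k)$. It would be interesting to know whether $\ex(k)=O(k^{3/2})$ already suffices.

\section*{Declaration on the use of AI}
This paper, including its proofs, was produced by an AI system.

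\end{document}
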